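\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dist}{\operatorname{dist}}

\title{Fully Dynamic All-Pairs Shortest Paths:\\ A Simple Proof of $\Ot(n^{2.5})$ Worst-Case Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fully dynamic All-Pairs Shortest Paths (APSP) problem is to keep the distance matrix of a weighted digraph up to date while vertices are inserted and deleted. For graphs without negative cycles, Mao [STOC 2024] gave a Monte Carlo data structure with $\Ot(n^{2.5})$ worst-case update time and $\Ot(n^2)$ space that works against an adaptive adversary.

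We give a short, self-contained proof of this theorem. The main tool is a throttled version of the Bellman--Ford algorithm. In deterministic $\Ot(n^2)$ time it finds, from one source to every vertex, a path with at most $2h$ edges that is no longer than any path with at most $h$ edges. With this tool, the earlier and simpler framework of Abraham, Chechik and Krinninger [SODA 2017] already gives the update time. A greedy choice of witnesses for a min-plus product gives the space bound.
\end{abstract}

\section{Introduction}
In the All-Pairs Shortest Paths (APSP) problem we want the \emph{distance matrix} of a weighted digraph on $n$ vertices. The textbook algorithms take cubic time, and a dynamic algorithm tries to do better when only one vertex has changed.

\paragraph{The Problem.}
An \emph{update} inserts or deletes one vertex with all of its edges. After each update we must output the new distance matrix, and the time bound must hold for every single update. The initial graph may be preprocessed. The updates come from an \emph{adaptive adversary}, who sees all earlier outputs but not our random bits \cite{ACK17}.

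\paragraph{Previous Work.}
Demetrescu and Italiano \cite{DI04} achieved $\Ot(n^2)$ amortized update time.\footnote{The notation $\Ot(\cdot)$ hides factors polylogarithmic in $n$.} Worst-case bounds began with Thorup \cite{Tho05}, and Table~\ref{tab:history} lists the later improvements. Abraham, Chechik and Krinninger \cite{ACK17} reached $\Ot(n^{2.5})$ for unweighted graphs, and Mao \cite{Mao24} reached it for weighted graphs. We know of no other proof of Mao's theorem.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Time & Type & Authors\\
\hline
$\Ot(n^{2+3/4})$ & deterministic & Thorup \cite{Tho05}\\
$\Ot(n^{2+2/3})$ & Monte Carlo & Abraham, Chechik and Krinninger \cite{ACK17}\\
$\Ot(n^{2+5/7})$ & deterministic & Probst Gutenberg and Wulff-Nilsen \cite{PW20}\\
$\Ot(n^{2+2/3})$ & Las Vegas, $\Ot(n^2)$ space & Probst Gutenberg and Wulff-Nilsen \cite{PW20}\\
$\Ot(n^{2+41/61})$ & deterministic & Chechik and Zhang \cite{CZ23}\\
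$\Ot(n^{2.5})$ & Monte Carlo, $\Ot(n^2)$ space & Mao \cite{Mao24}\\
\hline
\end{tabular}
\caption{Worst-case update times for weighted digraphs.}\label{tab:history}
\end{table}

\paragraph{Our Result.}
We give a simpler proof of the main theorem of \cite{Mao24}.

\begin{theorem}\label{thm:main}
Let $G$ be a real-weighted digraph on at most $n$ vertices that is subject to vertex insertions and deletions and never has a negative cycle. For every constant $\gamma>0$, there is a Monte Carlo data structure with $\Ot(n^{2.5})$ worst-case update time and $\Ot(n^2)$ space whose output after each update is the distance matrix of $G$ with probability at least $1-n^{-\gamma}$, even against an adaptive adversary.
\end{theorem}

Our time and space bounds hold for every outcome of the random choices, and shortest paths need not be unique. The only results used without proof are textbook ones: Dijkstra's algorithm, the Bellman--Ford algorithm, heaps and balanced search trees.

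\subsection*{Related Results}
\paragraph{Hop-Restricted Paths.}
For finding shortest paths with at most $h$ edges, Bellman--Ford is conditionally optimal \cite{KP23}. Ashvinkumar, Bernstein and Karczmarz \cite{ABK25} showed that $\Ot(n^2)$ time suffices in \emph{acyclic} graphs if the bound $h$ may be slightly exceeded. For general digraphs, their single-source algorithms and the recent near-linear one of Ashvinkumar \cite{Ash26} also approximate the length, which we cannot allow. Our Lemma~\ref{lem:paths} handles general digraphs with no loss in length.

\section{Techniques Overview}
\subsection{The Existing Framework and Its Two Bottlenecks}
The approach of \cite{ACK17} treats shortest paths with about $h$ edges separately for each power of two $h$. A random set of $\Ot(n/h)$ \emph{centers} hits these paths. For each center we store paths with $O(h)$ edges to and from all vertices, in such a way that each vertex lies on only $\Ot(nh)$ stored paths. A stored path that loses a vertex is repaired in $\Ot(n)$ time. If one center can be processed in time $T\ge n^2$ and we rebuild every $\Delta$ updates, then an update costs
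\[
\Ot\Bigl(\frac{nT}{h\Delta}+\Delta h n^2\Bigr).
\]
For $T=\Ot(n^2)$ and $\Delta=\sqrt n/h$ this is $\Ot(n^{2.5})$. The first bottleneck is that Bellman--Ford only gives $T=O(n^2h)$. The second is space: \cite{ACK17} keeps a sorted list of all centers for every pair of vertices.

The idea of avoiding Bellman--Ford through a constant slack in the number of edges is Mao's. His subroutine finds a best path with at most $h$ edges provided that no path with at most $2h$ edges is shorter, and it promises nothing for the other targets. Most of \cite{Mao24} is spent compensating for this, on top of the multilayer structure of \cite{PW20}. It estimates congestion by sampling, analyzes an update procedure that has an oracle, and then removes the oracle with a second data structure for concatenations and a Dijkstra-like process on pairs.

\subsection{Removing the Bottlenecks}
\paragraph{Throttling Bellman--Ford.}
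Our subroutine has a guarantee for \emph{every} target, so none of those steps is needed. We run Bellman--Ford, but in each round we let at most $b\approx n/h$ labels drop past any given value. The order of the labels then changes slowly, so each vertex can keep track of its edges to vertices with larger labels. It relaxes only the lightest of these edges. Both restrictions can delay a path. However, each round of delay is paid for by $b$ more vertices whose labels are at most the length of the path so far. There are only $n$ vertices, so the total delay is at most $n/b\le h$ rounds.

Relaxing different edges at different frequencies is the idea behind the acyclic algorithm of \cite{ABK25}, and lazy scanning of forward neighbors appears in \cite{PVW20}. As far as we know, the throttling rule is new.

\paragraph{Witnesses with Capacities.}
Finding the best center for every pair is a min-plus product. For each power of two $q$, we greedily give every pair one witness, using no matrix entry more than $q$ times. These $O(\log n)$ witnesses per pair replace the sorted lists. This is an analogue, for matrix entries, of the congestion thresholds of \cite{PW20}.

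\section{Preliminaries}
Graphs have no loops or parallel edges, and $n$ exceeds a suitable constant. Vertices have distinct names in $[n]=\{1,\dots,n\}$. A name can be reused after a deletion, but it then denotes a new vertex. Weights are added, subtracted and compared in constant time.

A path $p$ may repeat vertices. Its \emph{hop} $|p|$ is its number of edges, and its \emph{length} $w(p)$ is its total weight. It is \emph{through} a set $C$ if it visits a vertex of $C$. A missing path is written $\perp$ and has length $\infty$. We write $G\setminus D$ for $G$ without the vertices of $D$. The distance $\dist_G(s,t)$ is $\infty$ if $G$ has no $s$-$t$ path, in particular if $s$ or $t$ is absent. The min-plus product of two matrices is $(A\star B)[s,t]=\min_i\,(A[s,i]+B[i,t])$.

\subsection*{Ingredients}
We hit paths by sampling, following Ullman and Yannakakis \cite{UY91}. An \emph{$h$-sample} is the set obtained from $\lceil 2(\gamma+3)(n/h)\ln n\rceil$ independent uniform draws from $[n]$. It misses a fixed set of at least $h/2$ names with probability at most
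\begin{equation}\label{eq:hit}
\bigl(1-h/(2n)\bigr)^{2(\gamma+3)(n/h)\ln n}\le n^{-\gamma-3}.
\end{equation}

As in \cite{ACK17,Mao24}, we remove negative weights by Johnson's reweighting \cite{Joh77}. A \emph{potential} is a real function $\phi$ on the vertices with $\phi(y)\le\phi(x)+w(x,y)$ for every edge $(x,y)$. The \emph{reduced weights} $w(x,y)+\phi(x)-\phi(y)$ are non-negative, and they shift the length of every $s$-$t$ path by the same amount $\phi(s)-\phi(t)$.

\begin{lemma}\label{lem:potential}
A potential of $G$ can be maintained deterministically in $\Ot(n^2)$ time per update.
\end{lemma}
\begin{proof}
Bellman--Ford gives the initial potential, and deletions preserve it. When $v$ is inserted, choose $\phi(v)$ small enough to satisfy the edges entering $v$. Only edges leaving $v$ can now have negative reduced weight. After adding a common constant to these edges, one run of Dijkstra's algorithm yields $\psi(x):=\phi(v)+\dist_G(v,x)$ for all $x$. The function $\psi$ satisfies every edge, $\phi$ satisfies every edge not leaving $v$, and $\phi(v)=\psi(v)$. Hence $\min\{\phi,\psi\}$ is a potential.
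\end{proof}

\section{A Framework Based on Abraham, Chechik and Krinninger's Approach}
We first reduce Theorem~\ref{thm:main} to the following lemma, which is proved in Section~\ref{sec:batch}. The reduction is the usual rebuilding in the background \cite{HK01,Tho05,ACK17}.

\begin{lemma}\label{lem:batch}
Let $G$ have non-negative weights, let $h\in[n]$, and let $C$ be a set of $O((n/h)\log n)$ vertices. There is a deterministic data structure with $\Ot(n^3/h)$ preprocessing time and $\Ot(n^2)$ space that answers the following query without changing its state. Given a vertex set $D$, it returns in $\Ot(n^2+|D|hn^2)$ time a matrix $M$ such that for all $s,t$:
\begin{itemize}
\item $M[s,t]\ge\dist_{G\setminus D}(s,t)$, and
\item $M[s,t]\le w(p)$ for every $s$-$t$ path $p$ in $G\setminus D$ through $C$ with $|p|\le h$.
\end{itemize}
\end{lemma}

By Lemma~\ref{lem:potential}, we may apply this lemma and Dijkstra's algorithm to any version of the dynamic graph. We use the reduced weights of that version and shift the results back.

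\subsection{Algorithm Description}
Let $K$ be the power of two with $\sqrt n/2<K\le\sqrt n$. For each \emph{scale} $h\in\{1,2,4,\dots,K\}$, cut the update sequence into \emph{blocks} of $K/h$ updates. At the start of a block, take a snapshot of the graph and draw an $h$-sample. Build the structure of Lemma~\ref{lem:batch} on the snapshot, where $C$ consists of the vertices whose names were sampled. Spread this work evenly over the block. The structure \emph{serves} the next block and is then discarded. The structure serving the first block is built from the initial graph during preprocessing.

After an update, let $G$ be the current graph and do the following.
\begin{enumerate}
\item For each scale $h$, let $S_h$ be the snapshot of the serving structure, and let $D_h$ be the set of its vertices that have since been deleted. Query the structure with $D_h$ to get $M_h$.
\item Let $I$ be the set of vertices of $G$ inserted in the last $2K$ updates, and let $R$ be the set of vertices of $G$ named in a fresh $K$-sample. Run Dijkstra's algorithm to and from each vertex of $I\cup R$.
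\item Output $0$ for $s=t$, and for $s\ne t$ output
\[
\min\Bigl\{\min_h M_h[s,t],\ \min_{v\in I\cup R}\bigl(\dist_G(s,v)+\dist_G(v,t)\bigr)\Bigr\}.
\]
\end{enumerate}

\subsection{Running Time Analysis}
At scale $h$, building takes $\Ot(n^3/h)/(K/h)=\Ot(n^3/K)$ time per update. The snapshot $S_h$ is at most $2K/h$ updates old, so $|D_h|\le 2K/h$ and the query takes $\Ot(Kn^2)$ time. Steps 2 and 3 take $\Ot((K+n/K)n^2)$ time. There are $O(\log n)$ scales, so the total is $\Ot(n^{2.5})$. Each scale holds two structures at a time, so the space is $\Ot(n^2)$.\footnote{The bound $n$ need not be known in advance. When the number of vertices leaves $[n/4,3n/4]$, start a second copy whose bound is twice the current number, sharing the potential. It needs no preprocessing if the old copy answers during its first $O(\sqrt n)$ updates.}

\subsection{Correctness}
Every snapshot $S_h$ is at most $2K$ updates old, so
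\[
G\setminus I\ \subseteq\ S_h\setminus D_h\ \subseteq\ G .
\]
By the second inclusion, no output is smaller than the true distance. Now let $p$ be a simple shortest $s$-$t$ path in $G$, with $s\ne t$. If $|p|>K$, we say that the sample of Step~2 is \emph{responsible} for $p$. Otherwise, the responsible sample is that of the serving structure at the scale $h$ with $h/2<|p|\le h$.

If $p$ is hit by its responsible sample, then the output for $(s,t)$ is correct. Indeed, if $p$ is through $I\cup R$, the second term in Step~3 equals $w(p)$. Otherwise $|p|\le K$, and $p$ lies in $S_h\setminus D_h$ and visits a sampled vertex, so $M_h[s,t]\le w(p)$.

It remains to handle adaptivity. Call a block of scale $1$ an \emph{epoch}; every block of every scale lies within one epoch. Consider an epoch, and let $\mathcal S$ consist of the samples of the structures serving its blocks and the samples drawn in Step~2 during it. No output before the epoch depends on $\mathcal S$. Fix all other random choices, including the adversary's. This determines the $K$ graphs that the adversary would produce in the epoch if all outputs in the epoch were correct.

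In each of these graphs, fix one simple shortest path for every pair $s\neq t$ at finite distance. These at most $Kn^2\le n^3$ paths do not depend on $\mathcal S$. By \eqref{eq:hit} and a union bound, with probability at least $1-n^{-\gamma}$ each is hit by its responsible sample. In that event, by induction over the updates of the epoch, the adversary produces exactly these graphs and every output is correct. This proves Theorem~\ref{thm:main}, given Lemma~\ref{lem:batch}.

\section{The Batch Deletion Data Structure}\label{sec:batch}
We prove Lemma~\ref{lem:batch} using two tools, whose proofs are in Sections~\ref{sec:paths} and~\ref{sec:space}.

\begin{lemma}\label{lem:paths}
Let $G$ have non-negative weights, let $s$ be a vertex, and let $h\in[n]$. In deterministic $\Ot(n^2)$ time and space we can compute, for every vertex $t$, a value $\pi(t)$ that is either $\perp$ or an $s$-$t$ path of hop at most $2h$, such that $w(\pi(t))\le w(p)$ for every $s$-$t$ path $p$ with $|p|\le h$. The path $\pi(s)$ has no edges.
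\end{lemma}

\begin{lemma}\label{lem:product}
Let $A$ be an $n\times m$ matrix and $B$ an $m\times n$ matrix over $\mathbb R\cup\{\infty\}$, with $m\le 2n$. There is a deterministic data structure with $\Ot((m+1)n^2)$ preprocessing time and $\Ot(n^2)$ space that answers the following query without changing its state. Given $A'$ and $B'$, obtained from $A$ and $B$ by increasing at most $z$ entries in total, it returns $A'\star B'$ in $\Ot(n^2+zn)$ time.
\end{lemma}

\subsection{Preprocessing Algorithm}
Algorithm~\ref{alg:pre} stores paths to and from each center. Limiting the number of stored paths through a vertex goes back to \cite{Tho05}. We use a threshold rule as in \cite{PW20}: a vertex on too many paths is set aside, and it becomes a center in the next phase.

\begin{algorithm}[H]
\caption{Preprocessing for $G$, $h$ and $C$}\label{alg:pre}
\begin{algorithmic}[1]
\State $m\gets0$; $Y\gets C$
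\While{$Y\ne\emptyset$}\Comment{one \emph{phase}, with center set $Y$}
  \State $X\gets\emptyset$
  \For{$c\in Y$}
    \If{$c\notin X$}
      \State $m\gets m+1$; $c_m\gets c$; let $G_m$ denote the current $G\setminus X$
      \State Store the paths from and to $c_m$ given by Lemma~\ref{lem:paths} in $G_m$ and in its reverse
      \State Add to $X$ every vertex that lies on at least $12nh$ paths stored in this phase
    \EndIf
  \EndFor
  \State $Y\gets X$
\EndWhile
\end{algorithmic}
\end{algorithm}

The paths are stored as explicit lists, and the graphs $G_i$ are not kept. Let $A[s,i]$ and $B[i,t]$ be the lengths of the $s$-$c_i$ path and the $c_i$-$t$ path stored for index $i$, or $\infty$ if there is none. We finish by building the structure of Lemma~\ref{lem:product} for $A$ and $B$.

\begin{lemma}\label{lem:invariants}
Algorithm~\ref{alg:pre} has the following properties.
\begin{enumerate}
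\item It ends with $m\le2|C|$.
\item Every vertex lies on $O(nh\log n)$ stored paths.
\item For every path $p$ in $G$ through $C$, there is an $i$ such that $p$ lies in $G_i$ and visits $c_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
A center contributes at most $2n$ paths, each with at most $2h+1\le3h$ vertices. So a phase ends with $|X|\le 6nh|Y|/(12nh)=|Y|/2$. This gives (1) and shows that there are $O(\log n)$ phases. When a vertex enters $X$, it lies on at most $12nh+2n$ paths of the phase, and later paths of the phase avoid it. This gives (2).

For (3), take the last phase whose center set contains a vertex $c$ of $p$. The final set $X$ of this phase is empty or is the next center set, so $p$ avoids it. Hence $c$ is not skipped, and it is processed in a graph that contains $p$.
\end{proof}

By (1), preprocessing takes $\Ot(n^3/h)$ time, and the stored paths have total size $O(mnh)=\Ot(n^2)$.

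\subsection{Batch Deletion Algorithm}
\subsubsection{Algorithm Description}
Given $D$, call a stored path \emph{damaged} if it visits $D$, and \emph{intact} otherwise. As in \cite{ACK17}, we repair the damage by running Dijkstra's algorithm in a sparse graph.

For each $i$, let $Z_i$ be the set of vertices $t$ whose stored $c_i$-$t$ path is damaged. The graph $H_i$ consists of the vertices of $G\setminus D$, a new root $\rho$, and the following edges:
\begin{itemize}
\item an edge $(\rho,u)$ of weight $B[i,u]$ for every intact stored $c_i$-$u$ path, and
\item all edges of $G\setminus D$ whose head is in $Z_i$.
\end{itemize}
Set $B'[i,t]=\max\{B[i,t],\dist_{H_i}(\rho,t)\}$ for $t\in Z_i$, and $B'[i,t]=B[i,t]$ otherwise. Compute $A'$ in the same way with all edges reversed. Return $M=A'\star B'$, computed by Lemma~\ref{lem:product}.

\subsubsection{Running Time Analysis}
Reading all stored paths takes $\Ot(n^2)$ time. By Lemma~\ref{lem:invariants}(2), the number of damaged paths is $z=O(|D|nh\log n)$. The graph $H_i$ has at most $n+n|Z_i|$ edges, so all runs of Dijkstra's algorithm together take $\Ot(mn+zn)$ time, and they can reuse $O(n^2)$ space. At most $z$ entries change, and they only increase. The total time is therefore $\Ot(n^2+zn)=\Ot(n^2+|D|hn^2)$.

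\subsubsection{Correctness}
Intact paths lie in $G\setminus D$, and every $\rho$-$t$ path in $H_i$ expands to a $c_i$-$t$ path in $G\setminus D$ of the same length. Thus $B'[i,t]\ge\dist_{G\setminus D}(c_i,t)$, and likewise $A'[s,i]\ge\dist_{G\setminus D}(s,c_i)$. The triangle inequality gives $M[s,t]\ge\dist_{G\setminus D}(s,t)$.

Let $p$ be an $s$-$t$ path in $G\setminus D$ through $C$ with $|p|\le h$. Take $i$ from Lemma~\ref{lem:invariants}(3), and split $p$ at $c_i$ into a prefix $p_1$ and a suffix $p_2$. By Lemma~\ref{lem:paths}, for every vertex $u$ on $p_2$ there is a stored $c_i$-$u$ path, and $B[i,u]$ is at most the length of $p_2$ up to $u$. In particular $B[i,t]\le w(p_2)$.

Let $u$ be the last vertex on $p_2$ outside $Z_i$. It exists because the stored path from $c_i$ to itself has no edges and is therefore intact. The edge $(\rho,u)$ followed by the rest of $p_2$ is a path in $H_i$ of length at most $w(p_2)$. So $B'[i,t]\le w(p_2)$. Symmetrically $A'[s,i]\le w(p_1)$, and hence $M[s,t]\le w(p)$. This proves Lemma~\ref{lem:batch}.

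\section{Computing Single-Source Paths with Few Hops}\label{sec:paths}
We now prove Lemma~\ref{lem:paths}.

\subsection{Algorithm Description}
Let $b=\lceil n/h\rceil$, and let $\delta_k$ be the largest power of two dividing $k$. After round $k$ of Algorithm~\ref{alg:bf}, each vertex $v$ has an \emph{estimate} $e_k(v)$ and a \emph{label} $d_k(v)$. The estimate is the length of the best path found so far. The label lags behind the estimate and is used only to choose the edges to relax. We call a pair $(u,x)$ \emph{forward} in round $k$ if $d_k(x)>d_k(u)$. A forward pair is \emph{far} if $d_k(x)>d_{k-\delta_k}(u)$, and \emph{near} otherwise.

\begin{algorithm}[H]
\caption{Throttled Bellman--Ford}\label{alg:bf}
\begin{algorithmic}[1]
\State $d_0(v)\gets\infty$ and $e_0(v)\gets\infty$ for all $v$; then $e_0(s)\gets0$
\For{$k=1,\dots,2h$}
  \State Sort the vertices by non-decreasing $e_{k-1}$, breaking ties arbitrarily
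  \For{each vertex $v$}
    \State $\theta(v)\gets$ the $b$-th largest $d_{k-1}(x)$ among the $x$ preceding $v$ ($-\infty$ if fewer than $b$ do)
    \State $d_k(v)\gets\min\{d_{k-1}(v),\ \max\{e_{k-1}(v),\theta(v)\}\}$\label{line:label}
  \EndFor
  \State $e_k\gets e_{k-1}$
  \For{each vertex $u$}
    \For{each forward edge $(u,x)$, by non-decreasing weight}\Comment{the \emph{scan} of $u$}
      \State $e_k(x)\gets\min\{e_k(x),\ e_{k-1}(u)+w(u,x)\}$\Comment{\emph{relax} $(u,x)$}
      \State Stop the scan if it has relaxed $2b\delta_k$ far edges
    \EndFor
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

A finite estimate $e_k(v)$ is the length of an $s$-$v$ path of hop at most $k$. We record this path by a parent pointer for $(k,v)$, changing the path only on a strict improvement. The output $\pi(t)$ is the path for $e_{2h}(t)$, or $\perp$ if $e_{2h}(t)=\infty$. Since weights are non-negative, $\pi(s)$ has no edges.

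Neither labels nor estimates ever increase, and line~\ref{line:label} gives $d_k(v)\ge e_{k-1}(v)\ge e_k(v)$ by induction. The purpose of that line is to make every real number $W$ act as a queue that serves $b$ vertices per round. In round $k$, say that $v$ \emph{waits at} $W$ if $e_{k-1}(v)\le W<d_{k-1}(v)$, and that $v$ \emph{crosses} $W$ if $d_k(v)\le W<d_{k-1}(v)$.

\begin{lemma}\label{lem:queue}
In each round, at most $b$ vertices cross $W$. If fewer than $b$ do, then every vertex waiting at $W$ crosses it.
\end{lemma}
\begin{proof}
By line~\ref{line:label}, $v$ crosses $W$ if and only if it waits at $W$ and $\theta(v)\le W$. The latter condition says that fewer than $b$ vertices $x$ preceding $v$ have $d_{k-1}(x)>W$. If $v$ waits, these $x$ are exactly the waiting vertices that precede $v$, because $e_{k-1}(x)\le e_{k-1}(v)\le W$. So the vertices that cross are the first $b$ waiting vertices, or all of them if there are fewer.
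\end{proof}

\subsection{Running Time Analysis}
We claim that at most $nb\delta_k$ pairs are near in round $k$. Fix $x$, and consider the vertices $u$ with $d_k(u)<d_k(x)\le d_{k-\delta_k}(u)$. If there are any, let $W$ be the largest of their labels $d_k(u)$. Then $W<d_k(x)$, so each of them crosses $W$ in one of the rounds $k-\delta_k+1,\dots,k$. By Lemma~\ref{lem:queue} there are at most $b\delta_k$ of them, which proves the claim. Round $k$ therefore relaxes at most $3nb\delta_k$ edges.

To carry out the scans, each vertex keeps a search tree of outgoing edges, ordered by weight, that contains all its forward edges. The trees start empty, since no edge is forward in round $0$. If $(u,x)$ is forward in round $k$ but not in round $k-1$, then it is near, because
\[
d_k(x)\le d_{k-1}(x)\le d_{k-1}(u)\le d_{k-\delta_k}(u).
\]
So before the scans we list all near pairs and insert those that are edges and are not yet present. Listing them is easy: for fixed $u$, the vertices $x$ form an interval in the order by $d_k$. When a scan meets an edge that is no longer forward, it deletes the edge, and we charge this to its insertion.

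The values $\theta(v)$ are found in one sweep, with a heap of the $b$ largest labels seen so far. Altogether, round $k$ is charged $O(nb\delta_k\log n)$ time. Each power of two contributes at most $2h$ to $\sum_{k\le2h}\delta_k$, so this sum is $O(h\log n)$. As $bh\le2n$, the total time is $O(n^2\log^2n)$. The space is $O(n^2)$.

\subsection{Correctness}
Let $N_k(W)$ be the number of vertices $x$ with $d_k(x)\le W$. It is non-decreasing in both $k$ and $W$. The next lemma says that each round of delay is paid for by $b$ vertices.

\begin{lemma}\label{lem:progress}
Let $\langle v_0=s,v_1,\dots,v_\ell\rangle$ be a path, and let $W_i$ be the length of its first $i$ edges. For all $0\le i\le\ell$ and $0\le k\le2h$,
\[
d_k(v_i)>W_i\quad\Longrightarrow\quad N_k(W_i)\ge b(k-i).
\]
\end{lemma}
\begin{proof}
We use induction on $k$, for all $i$ at once. The case $k=0$ is trivial. Let $k\ge1$ and $d_k(v_i)>W_i$. Since $d_1(s)=0$, we have $i\ge1$. Write $u=v_{i-1}$ and $v=v_i$, and note that $W_{i-1}\le W_i$.

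\emph{Case 1: $d_{k-1}(u)>W_{i-1}$.} By induction, $N_k(W_i)\ge N_{k-1}(W_{i-1})\ge b(k-i)$.

\emph{Case 2: $b$ vertices cross $W_i$ in round $k$.} Since $d_{k-1}(v)>W_i$, induction gives $N_k(W_i)=N_{k-1}(W_i)+b\ge b(k-i)$.

\emph{Case 3: neither holds.} By Lemma~\ref{lem:queue}, every vertex $x$ satisfies
\begin{equation}\label{eq:empty}
e_{k-1}(x)\le W_i\quad\Longrightarrow\quad d_k(x)\le W_i .
\end{equation}
Let $j$ be the last index with $d_j(u)>W_{i-1}$, so that $0\le j\le k-2$. Choose $r\in\{j+1,\dots,k-1\}$ with $\delta_r$ largest. The numbers $r\pm\delta_r$ are multiples of $2\delta_r$, so they lie outside this range. Hence $r-\delta_r\le j$ and $r+\delta_r\ge k$, and so $2\delta_r\ge k-j$.

Consider the scan of $u$ in round $r$. We have $e_{r-1}(u)\le d_r(u)\le W_{i-1}$. If the scan relaxes an edge $(u,x)$ with $w(u,x)\le w(u,v)$, then $e_{k-1}(x)\le e_r(x)\le W_i$, and \eqref{eq:empty} gives $d_k(x)\le W_i$. In particular, the scan does not relax $(u,v)$. Yet this edge is forward in round $r$, because $d_r(v)\ge d_k(v)>W_i\ge d_r(u)$.

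So the scan stopped earlier, after relaxing $2b\delta_r$ far edges $(u,x)$ with $w(u,x)\le w(u,v)$. Each of these vertices $x$ has $d_k(x)\le W_i$, as just shown. Since its edge is far, it also has
\[
d_j(x)\ge d_r(x)>d_{r-\delta_r}(u)\ge d_j(u)>W_{i-1}.
\]
Thus these vertices are counted by $N_k(W_i)$ but not by $N_j(W_{i-1})$. By induction,
\[
N_k(W_i)\ge N_j(W_{i-1})+2b\delta_r\ge b(j-i+1)+b(k-j)\ge b(k-i).\qedhere
\]
\end{proof}

Let $p$ be an $s$-$t$ path with $|p|\le h$. If $d_{2h}(t)>w(p)$, then Lemma~\ref{lem:progress} gives $N_{2h}(w(p))\ge bh\ge n$. This is impossible, since $t$ is not counted. Hence $w(\pi(t))=e_{2h}(t)\le d_{2h}(t)\le w(p)$, which proves Lemma~\ref{lem:paths}.

\section{Space Efficiency}\label{sec:space}
It remains to recompute a min-plus product using only $\Ot(n^2)$ space.

\begin{proof}[Proof of Lemma~\ref{lem:product}]
\emph{Preprocessing.} Let $Q$ be the power of two with $n\le Q<2n$. For each \emph{capacity} $q\in\{1,2,4,\dots,Q\}$, make one pass over the pairs $(s,t)$ in any order. An entry of $A$ or $B$ is \emph{full} once it has been used $q$ times in this pass. The \emph{$q$-witness} of $(s,t)$ is an index $i$ that minimizes $A[s,i]+B[i,t]$ among the indices for which neither entry is full yet. Choosing it uses each of these two entries once. If there is no such index, the pair has no $q$-witness.

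We store the witnesses. For each row of $A$ and each column of $B$, we also store the list of its entries that are full at the end of the pass. A row or column is used at most $n$ times, so its list has at most $n/q$ entries. A pass takes $O((m+1)n^2)$ time and $O(n^2)$ space.

\emph{Query.} Call $q$ \emph{broken} for $(s,t)$ if the pair has a $q$-witness and one of the two entries of that witness has changed. Suppose that $q$ is not broken. Consider an index $j$ that appears in neither the list of row $s$ nor the list of column $t$ for capacity $q$. It was available when $(s,t)$ was processed. So the pair has a $q$-witness $i$, and
\[
A'[s,i]+B'[i,t]=A[s,i]+B[i,t]\le A[s,j]+B[j,t]\le A'[s,j]+B'[j,t].
\]
Hence any unbroken capacity $q$ lets us compute $(A'\star B')[s,t]$ in $O(n/q)$ time, by trying the two lists and the witness, if any.

For each pair, find the smallest broken capacity $q$ in $O(\log n)$ time. If there is none, use capacity $Q$, at cost $O(1)$. If $q>1$, use capacity $q/2$. If $q=1$, try all $m\le2n$ indices. In the last two cases the cost is $O(n/q)$. Each changed entry was used at most $q$ times in the pass for $q$, so $q$ is broken for at most $zq$ pairs. The total time is
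\[
O(n^2\log n)+\sum_q zq\cdot O(n/q)=O\bigl((n^2+zn)\log n\bigr).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
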